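\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\real}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cube}[1]{\{-1,1\}^{#1}}
\newcommand{\norm}[1]{\|#1\|_1}

\title{Talagrand's convolution conjecture \\ via induction on the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give an elementary proof of Talagrand's convolution conjecture. If $(P_\tau)$ is the heat semigroup on $\cube{n}$ and $\mu$ is the uniform measure, then for all $\tau>0$, $\eta>1$ and nonzero $f\geq 0$,
  \begin{align*}
    \Prob_{X\sim\mu}\left(P_\tau f(X)>\eta\int f\,d\mu\right)\leq \frac{1}{\sqrt{1-e^{-\tau}}}\cdot\frac{1}{\eta\sqrt{\log\eta}}.
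  \end{align*}
  Chen obtained a bound of this form up to a power of $\log\log\eta$. Lu, Guo and Fang removed that factor, and Shaposhnikov then found a martingale proof. Our argument is a single induction on $n$, based on a two-point inequality. It needs no stochastic process, stopping time, change of measure or entropy estimate, and it slightly improves the constant.
\end{abstract}

\section{Introduction}
Talagrand asked in 1989 whether a fixed amount of noise improves the tail of every $L^1$ function on the Boolean hypercube, uniformly in the dimension~\cite{Tal89}. Let $\mu$ be the uniform probability measure on $\cube{n}$, and write $\norm{f}:=\int|f|\,d\mu$. The \textit{heat semigroup} is given, for $\tau>0$, by
\begin{align}
  \label{eq:heat}
  P_\tau f(x):=\int f(y)\prod_{i=1}^n\left(1+e^{-\tau}x_iy_i\right)d\mu(y).
\end{align}
Thus $P_\tau f(x)$ is the expected value of $f$ after each coordinate of $x$ is flipped independently with probability $(1-e^{-\tau})/2$. For $f\geq0$, Markov's inequality bounds the probability that $P_\tau f$ exceeds $\eta\norm{f}$ by $1/\eta$. Talagrand predicted a logarithmic gain.

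\begin{conjecture}[Problem 2 in~\cite{Tal89}]
  \label{conj:talagrand}
  For each $\tau>0$ there is a finite $c_\tau$ such that, whatever the dimension $n$, all nonzero $f:\cube{n}\to\real_+$ and all $\eta>1$ satisfy
  \begin{align*}
    \Prob_{X\sim\mu}\left(P_\tau f(X)>\eta\norm{f}\right)\leq\frac{c_\tau}{\eta\sqrt{\log\eta}}.
  \end{align*}
\end{conjecture}

The conjecture is now a theorem of Lu, Guo and Fang~\cite{LGF26}, who built on the work of Chen~\cite{Che25}. The purpose of this paper is to give a short, self-contained proof, in the following explicit form.

\begin{theorem}
  \label{thm:main}
  Let $\tau>0$, $n\geq1$, $\eta>1$, and let $f:\cube{n}\to\real_+$ be nonzero. Then
  \begin{align*}
    \Prob_{X\sim\mu}\left(P_\tau f(X)>\eta\norm{f}\right)\leq\frac{1}{\sqrt{1-e^{-\tau}}}\cdot\frac{1}{\eta\sqrt{\log\eta}}.
  \end{align*}
\end{theorem}

\begin{remark}
  Theorem 1 of~\cite{Che25} bounds the same probability, for $\eta>e^3$ and a universal constant $c$, by
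  \begin{align*}
    \frac{c}{(1-e^{-\tau})^2}\cdot\frac{(\log\log\eta)^{3/2}}{\eta\sqrt{\log\eta}}.
  \end{align*}
  Since $\log\log\eta>1$ in this range and $1-e^{-\tau}<1$, Theorem~\ref{thm:main} implies that result with $c=1$.
\end{remark}

\subsection{A few comments on the conjecture and its proofs}
First, the earliest dimension-free gain over Markov's inequality is due to Chen~\cite{Che25}, who coupled the reverse heat process with a perturbation of it. Xiang and Zhang~\cite{XZ26} lowered the extra factor to $\log\log\eta$, and Lu, Guo and Fang~\cite{LGF26} eliminated it with a new coupling. Marsh~\cite{Mar26} extended their method to tensor powers of finite-state Markov semigroups.

Second, the simplest earlier proof known to us, and the closest to ours, is that of Shaposhnikov~\cite{Sha26}. It gives $c_\tau=\sqrt{(1+e^{-\tau})/(1-e^{-\tau})}$. He reveals the coordinates one at a time and stops the likelihood-ratio martingale at level $\eta$. He then builds a second, compensated martingale under a measure for which $X$ is a noisy copy of a hidden sample from $f\,d\mu$. A discrete integration by parts and a stopped entropy estimate complete the proof. We share with~\cite{Sha26} the observation that $P_\tau f-\eta$ has a known sign wherever an edge leaves the superlevel set; see Eq.~\eqref{eq:gap}. We also exploit the bounded variance of an indicator under a biased product measure, as do~\cite{Sha26} and~\cite[Lemma 7]{Che25}. The new ingredient is Lemma~\ref{lem:profile}, a stronger inequality that passes directly from dimension $n-1$ to dimension $n$. It makes all of the above constructions unnecessary.

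Third, the scheme of proof comes from discrete isoperimetry. Talagrand~\cite{Tal93} and Bobkov~\cite{Bob97} bounded the boundary of a set of measure $a$ from below by a function behaving like $a\sqrt{\log(1/a)}$, by induction on the dimension. In particular, we follow Bobkov in combining a two-point inequality with the triangle inequality in $\real^2$. No result of these papers is used.

Finally, the bound has the right order. Talagrand showed that the rate $1/(\eta\sqrt{\log\eta})$ cannot be improved~\cite{Tal16}, and Remark~\ref{rem:sharp} shows the same for the growth of the constant as $\tau\to0$.

\subsection{Remarks on the Gaussian counterpart}
The analogous question for the Ornstein--Uhlenbeck semigroup was settled earlier. Ball, Barthe, Bednorz, Oleszkiewicz and Wolff~\cite{BBBOW13} treated fixed dimension, with an iterated-logarithmic loss. Eldan and Lee~\cite{EL18} made the bound dimension-free, and Lehec~\cite{Leh16} removed the remaining loss. These last two papers use stochastic calculus, as does the Gaussian proof in~\cite{Sha26}. Our argument takes place entirely on the hypercube and does not depend on them.

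\paragraph{Notation} We fix $\tau>0$ and put $\rho:=e^{-\tau}$, $\kappa:=\frac{1+\rho}{1-\rho}$ and $P:=P_\tau$. The symbols $P$ and $\mu$ are used in every dimension. This includes $n=0$, where the cube is a single point and $P$ is the identity. All integrals over a cube are with respect to $\mu$, and $\real_+:=[0,\infty)$.

\section{Preliminaries}
We need two facts about $P$, both read off from Eq.~\eqref{eq:heat}.

\paragraph{Symmetry} The kernel of $P$ is nonnegative, symmetric, and has integral $1$ in each variable. Hence $P$ preserves integrals, $0\leq P\one_A\leq1$ for every set $A$, and $\int (Pg)h=\int g(Ph)$.

\paragraph{Splitting off the last coordinate} For $n\geq1$, write a point of $\cube{n}$ as $(z,s)$ with $z\in\cube{n-1}$ and $s=\pm1$. Functions of $z$ alone or of $s$ alone are also viewed as functions on $\cube{n}$. The weights $w_\pm(s):=(1\pm\rho s)/2$ are nonnegative and sum to $1$. Integrating over $y_n$ in Eq.~\eqref{eq:heat} gives, for any $h$,
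\begin{align}
  \label{eq:split}
  Ph=w_+\,P[h(\cdot,1)]+w_-\,P[h(\cdot,-1)].
\end{align}
Given $f$ on $\cube{n}$, set $f_\pm(z):=\sum_{s=\pm1}w_\pm(s)f(z,s)$. Eq.~\eqref{eq:split} and the definition of $f_\pm$ show, respectively, that
\begin{align}
  \label{eq:slices}
  (Pf)(\cdot,\pm1)=Pf_\pm,\qquad\text{and}\qquad \int f_\pm\,\varphi=2\int f\,w_\pm\,\varphi\quad\text{for all }\varphi:\cube{n-1}\to\real.
\end{align}

\section{Main proof}
For $a\in[0,1]$, define
\begin{align*}
  I(a):=a\sqrt{\tfrac12+\log\tfrac1a},\qquad J(a):=\sqrt{\tfrac12+2\kappa\,a(1-a)},
\end{align*}
with $I(0):=0$. The statement that we prove by induction is the following.

\begin{lemma}[Superlevel set bound]
  \label{lem:profile}
  Let $n\geq0$, $f:\cube{n}\to\real_+$ and $A:=\{Pf>1\}$. Then
  \begin{align*}
    I(\mu(A))\leq\int f\cdot J(P\one_A).
  \end{align*}
\end{lemma}

The theorem uses only the maximum of $J$, which is $\sqrt{(1+\kappa)/2}=1/\sqrt{1-\rho}$.

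\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Rescale $f$ so that $\norm{f}=1/\eta$. The probability to be bounded is then $\alpha:=\mu(Pf>1)$, and $\alpha\leq1/\eta$ by Markov's inequality. Lemma~\ref{lem:profile} gives
  \begin{equation*}
    \alpha\sqrt{\log\eta}\leq I(\alpha)\leq\norm{f}\max J=\frac{1}{\eta\sqrt{1-\rho}}.\qedhere
  \end{equation*}
\end{proof}

The induction relies on one calculus inequality, which is checked in Section~\ref{sec:technical}.

\begin{lemma}[Two-point inequality]
  \label{lem:two_point}
  For all $a,b\in[0,1]$,
  \begin{align*}
    I\left(\frac{a+b}{2}\right)^2\leq\left(\frac{I(a)+I(b)}{2}\right)^2+\frac{(a-b)^2}{2}.
  \end{align*}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:profile}]
  For $n=0$, either $A$ is empty and the left-hand side is $0$, or $f>1$ and the claim follows from $I(1)=J(1)$.

  Let $n\geq1$ and assume the lemma in dimension $n-1$. By Eq.~\eqref{eq:slices}, the two slices of $A$ are $A_\pm:=\{Pf_\pm>1\}$. Put $\alpha_\pm:=\mu(A_\pm)$ and $p_\pm:=P\one_{A_\pm}$. Then $\mu(A)=(\alpha_++\alpha_-)/2$, and $p:=P\one_A$ equals $w_+p_++w_-p_-$ by Eq.~\eqref{eq:split}. We bound the two terms of the two-point inequality by means of
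  \begin{align*}
    u:=w_+J(p_+)+w_-J(p_-),\qquad v:=\frac{1+\rho}{\sqrt2}\,|p_+-p_-|.
  \end{align*}

  First, the induction hypothesis for $f_+$ and $f_-$, together with Eq.~\eqref{eq:slices}, gives
  \begin{align}
    \label{eq:mean}
    \frac{I(\alpha_+)+I(\alpha_-)}{2}\leq\frac12\int f_+J(p_+)+\frac12\int f_-J(p_-)=\int fu.
  \end{align}

  Second, we may assume $\alpha_+\geq\alpha_-$, as the other case is symmetric. Since $Pf_+>1$ on $A_+$ and $Pf_+\leq1$ outside $A_+$, we have $(Pf_+-1)(\one_{A_+}-\one_{A_-})\geq0$ pointwise. Integrating, and using the symmetry of $P$, Eq.~\eqref{eq:slices} and $2w_+\leq1+\rho$, we get
  \begin{align}
    \label{eq:gap}
    0\leq\alpha_+-\alpha_-\leq\int(Pf_+)(\one_{A_+}-\one_{A_-})=\int f_+(p_+-p_-)\leq\sqrt2\int fv.
  \end{align}

  Third, $J^2$ is a quadratic polynomial with leading coefficient $-2\kappa$, and $2\kappa w_+w_-=(1+\rho)^2/2$. Therefore, pointwise,
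  \begin{align}
    \label{eq:variance}
    J(p)^2=w_+J(p_+)^2+w_-J(p_-)^2+2\kappa w_+w_-(p_+-p_-)^2\geq u^2+v^2,
  \end{align}
  where the inequality uses the convexity of the square.

  Combining the three estimates,
  \begin{align*}
    I(\mu(A))\overset{(i)}{\leq}\sqrt{\Big(\int fu\Big)^2+\Big(\int fv\Big)^2}\overset{(ii)}{\leq}\int f\sqrt{u^2+v^2}\overset{(iii)}{\leq}\int f\,J(p).
  \end{align*}
  Here (i) is Lemma~\ref{lem:two_point} with Eqs.~\eqref{eq:mean} and~\eqref{eq:gap}, (ii) is the triangle inequality in $\real^2$, and (iii) is Eq.~\eqref{eq:variance}.
\end{proof}

\begin{remark}
  The quantity $p(1-p)$ inside $J(p)$ is the variance of $\one_A$ under the noise. The two-point inequality loses a term when the slices of $A$ have different measures. By Eq.~\eqref{eq:gap}, this can happen only if the last coordinate contributes to the variance, and by Eq.~\eqref{eq:variance} that contribution covers the loss. The variance never exceeds $1/4$, which is why the dimension does not appear in the bound.
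\end{remark}

\begin{remark}
  \label{rem:sharp}
  The order $(1-\rho)^{-1/2}$ is optimal as $\rho\to1$. Let $\rho\geq1/2$, $n:=\lfloor1/(1-\rho)\rfloor$ and $f(x):=\prod_i(1+x_i)$. Then $\norm{f}=1$, and $Pf(1,\ldots,1)=(1+\rho)^n\geq2^{n-1}$ by Bernoulli's inequality. Thus $\mu(Pf>\eta)\geq2^{-n}$ for $\eta<2^{n-1}$. Letting $\eta\uparrow2^{n-1}$ shows that any constant in Conjecture~\ref{conj:talagrand} satisfies $c_\tau\geq\frac12\sqrt{(n-1)\log2}$.
\end{remark}

\section{Technical proof of the auxiliary lemma}
\label{sec:technical}

\begin{proof}[Proof of Lemma~\ref{lem:two_point}]
  On $(0,1]$, write $I(t)=t\sqrt{L}$ with $L=\frac12+\log\frac1t\geq\frac12$. Then $I'=\sqrt L-\frac{1}{2\sqrt L}$ and $-II''=\frac12+\frac1{4L}$, so that
  \begin{align*}
    0\leq-I''\leq 1/I.
  \end{align*}
  By symmetry and continuity we may assume $0<a<b$. Write $a=m-d$, $b=m+d$ and $\bar I:=(I(a)+I(b))/2$. Since $I$ is concave and nonnegative on $[a,b]$, we have $I(m+t)\geq\frac{d-|t|}{d}I(m)$ for $|t|<d$. Taylor's formula with integral remainder now gives
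  \begin{align*}
    I(m)-\bar I=-\frac12\int_{-d}^d(d-|t|)\,I''(m+t)\,dt\leq\frac12\int_{-d}^d\frac{d-|t|}{I(m+t)}\,dt\leq\frac{d^2}{I(m)}.
  \end{align*}
  Hence $I(m)^2-\bar I^2\leq2I(m)\,(I(m)-\bar I)\leq2d^2=(a-b)^2/2$.
\end{proof}

\end{document}
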